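\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newcommand{\CF}{\mathsf{f}}
\newcommand{\rat}{\mathsf{r}_n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Characteristic polynomials of sparse non-Hermitian random matrices:\\ a one-dimensional proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Afanasiev and Shcherbina showed that the second correlation function of characteristic polynomials of a sparse non-Hermitian random matrix has three different local limits, according to the mean number $p$ of non-zero entries in a row and the reference point $z_0\in\mathbb C$. We give a short elementary proof of their theorem, including the phase diagram. A count of permutations yields an exact formula, and one residue turns it into a Laplace integral in one real variable. The three regimes correspond to a maximum inside the interval of integration, a maximum at its end, and a negligible residue. The same argument covers $p\to\infty$.
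\end{abstract}

\section{Introduction}

Let $0<p<n$, and consider the $n\times n$ random matrix
\begin{equation}\label{sparse}
X_n=(x_{jk})_{j,k=1}^n,\qquad x_{jk}=d_{jk}w_{jk}.
\end{equation}
Here all $d_{jk}$ and $w_{jk}$ are independent, the $w_{jk}$ are standard complex Gaussian, and $d_{jk}$ equals $p^{-1/2}$ with probability $p/n$ and $0$ otherwise. The spectrum of $X_n$ obeys the circular law when $p\to\infty$ \cite{RT}, and has a different limiting distribution when $p$ is fixed \cite{SSS}.

Our subject is the second correlation function of characteristic polynomials
\[
\CF_2(z_1,z_2)=\E\big\{|\det(X_n-z_1)|^2\,|\det(X_n-z_2)|^2\big\}
\]
and, for fixed $z_0,\zeta_1,\zeta_2\in\mathbb C$, the ratio
\begin{equation}\label{ratio}
\rat=\frac{\CF_2(z_1,z_2)}{\sqrt{\CF_2(z_1,z_1)\,\CF_2(z_2,z_2)}},\qquad z_j=z_0+\frac{\zeta_j}{\sqrt n}.
\end{equation}
For the Ginibre ensemble such averages were computed by Akemann and Vernizzi \cite{AV}. Their bulk limit is expressed through the kernel
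\[
K(w_1,w_2)=e^{-|w_1|^2/2-|w_2|^2/2+w_1\bar w_2}.
\]
Afanasiev treated dense matrices with independent entries \cite{Af19} and sparse Hermitian matrices \cite{Af16}. For non-Hermitian band matrices see \cite{SS1,SS2}. The ensemble \eqref{sparse} was studied by Afanasiev and Shcherbina \cite{AS}, who found three regimes for fixed $p$. The purpose of this paper is to prove their result in a simpler way.

To describe the regimes, put
\[
s=|z_0|^2,\qquad b_n^2=\frac2p-\frac2n,\qquad b=\lim_{n\to\infty}b_n\ge0,
\]
so that $b^2=2/p$ for fixed $p$. For $t>0$ let
\begin{equation}\label{G}
G(t)=2s-\log t-\frac1t+b^2(1-st)^2,\qquad P(t)=t^2G'(t)=1-t-2b^2st^2(1-st).
\end{equation}
Denote by $t_*$ the smallest positive zero of $P$, with $t_*=\infty$ if there is none, and set
\begin{equation}\label{t0}
t_0=\min\{b^{-2},s^{-1},s^{-2}\},\qquad G_0=s^2t_0-\log t_0,\qquad s_\pm(b)=\frac{b^2\pm b\sqrt{2-b^2}}2 .
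\end{equation}
For $1/2<b^2<2$ let $s_c(b)$ be the unique $s>1$ for which $t_*\le t_0$ and $G(t_*)=G_0$ (see Lemma~\ref{l:phase}). For $b^2\le1/2$ and for $b^2=2$ put $s_c(b)=1$. In the quadrant $b>0$, $s\ge0$ define
\begin{equation}\label{Omega}
\begin{gathered}
\Omega_1=\{b<\sqrt2,\ s_-(b)<s<s_c(b)\},\qquad \Gamma=\{b\le\sqrt2,\ s_-(b)\le s\le s_c(b)\},\\
\Omega_2=\{s<b\}\setminus\Gamma,\qquad \Omega_3=\{s>b\}\setminus\Gamma .
\end{gathered}
\end{equation}
These are the three domains of \cite{AS}, without the curves that separate them (see Remark~\ref{r:dict}).

\begin{thm}[Afanasiev and Shcherbina \cite{AS}]\label{t:main}
Let $p>0$ be fixed.
\begin{enumerate}[label=(\roman*)]
\item If $(b,|z_0|^2)\in\Omega_1$, then
\begin{equation}\label{lim1}
\lim_{n\to\infty}\rat=e^{-\gamma(\Re(\bar z_0(\zeta_1-\zeta_2)))^2}\,
\frac{\det\big(K(\sqrt\beta\zeta_j,\sqrt\beta\zeta_k)\big)_{j,k=1}^2}{\beta|\zeta_1-\zeta_2|^2},
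\end{equation}
where the fraction is $1$ for $\zeta_1=\zeta_2$, and
\begin{equation}\label{bg}
\beta=1-b^2t_*\in(0,1),\qquad \gamma=2b^2t_*^2+\frac{2b^4(1-2st_*)^2}{|G''(t_*)|}>0.
\end{equation}
The number $\beta$ satisfies
\begin{equation}\label{beq}
p\beta-p+2=p|z_0|^2(1-\beta)^2\big(2-p|z_0|^2(1-\beta)\big).
\end{equation}
\item If $(b,|z_0|^2)\in\Omega_2$, then $\lim_{n\to\infty}\rat=e^{-p(\Re(\bar z_0(\zeta_1-\zeta_2)))^2}$.
\item If $(b,|z_0|^2)\in\Omega_3$, then $\lim_{n\to\infty}\rat=1$.
\end{enumerate}
\end{thm}

The proof also gives the second result of \cite{AS}, which we state for the same ratio.

\begin{thm}\label{t:inf}
Let $p\to\infty$, $p<n$. For $|z_0|<1$ the Ginibre limit holds, that is, \eqref{lim1} with $\beta=1$ and $\gamma=0$. For $|z_0|>1$ we have $\rat\to1$.
\end{thm}

The proof in \cite{AS}, the only one we know of, uses Grassmann integration to write $\CF_2$ as an integral over ten real variables. It then classifies and compares the stationary points of a function of four variables, partly with numerical help, expands around each of them, and applies the Harish-Chandra/Itzykson--Zuber formula. Here all of this is replaced by a counting argument, Cauchy's formula and the study of the function \eqref{G}. No result of \cite{AS} is used.

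The tools are classical. Counting quadruples of permutations to find the fourth moment of a random determinant goes back to Nyquist, Rice and Riordan \cite{NRR}; see \cite{BLP} for a modern account. G\"otze and K\"osters \cite{GK} obtained the second correlation function for Wigner matrices from a generating function and a contour integral. Extracting a dominant pole is standard \cite[Chapter~IV]{FS}. The equation $P(t)=0$ is the cubic of \cite{AS} in another variable. What we add is the exact formula of Proposition~\ref{p:exact} and its reduction to one real variable in Proposition~\ref{p:laplace}.

Section~2 proves these two propositions. Section~3 contains the asymptotic analysis: Section~3.1 lists the three possible positions of the maximum, Section~3.2 matches them with the domains \eqref{Omega}, and Section~3.3 computes the limits. Throughout, $c$ and $C$ are positive constants independent of $n$ and of the integration variables.

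\section{Integral representation for $\CF_2$}

For $0\le\theta\le1$ put
\begin{gather*}
q=|z_1z_2|^2,\qquad \sigma_\theta=|z_1|^2+|z_2|^2-\theta|z_1-z_2|^2,\qquad A_\theta(t)=1-\sigma_\theta t+qt^2,\\
D_\theta(t)=(t^{-1}-b_n^2)A_\theta(t),\qquad R_\theta(t,u)=t\big(D_\theta(t)-u\big)=(1-b_n^2t)A_\theta(t)-ut .
\end{gather*}
We write $[t^n]$ for the $n$th Taylor coefficient at $t=0$.

\begin{prop}\label{p:exact}
For all $n$ and all $z_1,z_2\in\mathbb C$,
\begin{equation}\label{exact}
\CF_2(z_1,z_2)=\frac{n!}{n^n}\int_0^1d\theta\int_0^\infty n^2ue^{-nu}\;[t^n]\frac{e^{nqt}}{A_\theta(t)R_\theta(t,u)}\,du .
\end{equation}
\end{prop}

\begin{prop}\label{p:laplace}
Let $z_1,z_2$ be as in \eqref{ratio}, and let $T=T_n$ tend to a finite limit $T_\infty>0$ with $sT_\infty<1$. Then
\begin{equation}\label{laplace}
\CF_2(z_1,z_2)=\frac{n!}{n^n}\Big(n^2I_n+O\big(ne^{nqT}T^{-n}\big)\Big),\qquad
I_n=\int_0^1d\theta\int_0^{\min\{T,\,b_n^{-2}\}}\frac{1-b_n^2t}{t^3}\,e^{n\Phi_\theta(t)}\,dt,
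\end{equation}
where
\begin{equation}\label{Phi}
\Phi_\theta(t)=qt-\log t-D_\theta(t)=b_n^2-\log t-\frac1t+(1-b_n^2t)\sigma_\theta+b_n^2t^2q .
\end{equation}
\end{prop}

\subsection{Proof of Proposition \ref{p:exact}}

An entry $x$ of $X_n$ satisfies
\begin{equation}\label{mom}
\E x^\mu\bar x^\nu=0\quad(\mu\ne\nu),\qquad \E|x|^2=\frac1n,\qquad \E|x|^4=\frac2{n^2}+\frac{b_n^2}n .
\end{equation}
Since $X_n$ and $-X_n$ have the same law, we may replace $\det(X_n-z)$ by
\[
\det(X_n+z)=\sum_{S\subset\{1,\dots,n\}}z^{n-|S|}\sum_{\pi}\sgn\pi\prod_{j\in S}x_{j\pi(j)},
\]
where $\pi$ runs over the permutations of $S$. Expand the four determinants of $\CF_2$ in this way.

\emph{Diagrams.} By \eqref{mom}, the expectation of a monomial is a sum over all ways to split the occurrences of each entry $x_{jk}$ into groups of two kinds:
\begin{itemize}
\item a pair $\mu\nu$, with $\mu,\nu\in\{1,2\}$, made of one factor from $\det(X_n+z_\mu)$ and one from $\overline{\det(X_n+z_\nu)}$, of weight $1/n$;
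\item a group $*$, made of one factor from each of the four determinants, of weight $b_n^2/n$.
\end{itemize}
Draw each group as an arrow from row $j$ to column $k$, with colour $\mu\nu$ or $*$. Thus $\CF_2$ is a sum over diagrams of coloured arrows.

The \emph{type} of a row or column is the set of colours of its arrows. A determinant uses each row and each column at most once. So a type is empty, or a singleton $\{\mu\nu\}$, or one of the three \emph{full} types $\{11,22\}$, $\{12,21\}$, $\{*\}$, which involve all four determinants. Row $j$ and column $j$ are used by the same determinants. Hence they have the same type, or both have full types, in which case we call the index $j$ full. Conversely, a diagram is obtained by assigning types subject to this rule and choosing, for each colour, a bijection from the rows to the columns that carry it.

\emph{Counting.} Suppose that $n_0$ indices have empty type, $l_{\mu\nu}$ have type $\{\mu\nu\}$, and $m$ are full. Let $r_0,r_1,r_*$ be the numbers of rows of the three full types, in the order listed. The bijections exist exactly when the columns have the same three numbers. With $r_{11}=r_{22}=r_0$ and $r_{12}=r_{21}=r_1$, the number of diagrams is therefore
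\[
\frac{n!}{n_0!\,m!\prod l_{\mu\nu}!}\Big(\frac{m!}{r_0!\,r_1!\,r_*!}\Big)^2r_*!\prod_{\mu,\nu}(r_{\mu\nu}+l_{\mu\nu})!
=\frac{n!\,m!}{n_0!\,r_*!}\prod_{\mu,\nu}\binom{r_{\mu\nu}+l_{\mu\nu}}{l_{\mu\nu}} .
\]

\emph{Signs.} Every diagram has sign $+1$. Indeed, a colour belongs to two or four determinants. Changing its bijection by a transposition therefore preserves the product of the four signs, so this product depends only on the types. Choose a permutation $\omega$ that fixes the non-full indices and sends every row to a column of the same type, and take all the bijections to be restrictions of $\omega$. Then each of the four permutations has sign $\sgn\omega$, and the product is $1$.

\emph{Summation.} An empty index contributes the factor $q$, and an index of type $\{\mu\nu\}$ contributes $z_{3-\mu}\bar z_{3-\nu}$. Put $r=r_0+r_1$, so that $m=r+r_*$. There are $n-n_0+r$ arrows, and $r_*$ of them have colour $*$. Hence
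\[
\CF_2=\frac{n!}{n^n}\sum\frac{(nq)^{n_0}}{n_0!}\,\frac{r!}{n^r}\binom{r+r_*}{r_*}b_n^{2r_*}\prod_{\mu,\nu}\binom{r_{\mu\nu}+l_{\mu\nu}}{l_{\mu\nu}}(z_{3-\mu}\bar z_{3-\nu})^{l_{\mu\nu}},
\]
the sum being over $n_0+r_0+r_1+r_*+\sum l_{\mu\nu}=n$. Now use $\sum_l\binom{r+l}{l}y^l=(1-y)^{-r-1}$, together with
\[
A_0=(1-|z_1|^2t)(1-|z_2|^2t),\qquad A_1=(1-z_1\bar z_2t)(1-\bar z_1z_2t).
\]
This gives
\[
\CF_2=\frac{n!}{n^n}\,[t^n]\,e^{nqt}\sum_{r\ge0}\frac{r!\,t^r}{n^r(1-b_n^2t)^{r+1}}\sum_{r_0+r_1=r}A_0^{-r_0-1}A_1^{-r_1-1},
\]
where only $r\le n$ contributes. Since $A_\theta=(1-\theta)A_0+\theta A_1$, the inner sum equals $(r+1)\int_0^1A_\theta^{-r-2}d\theta$. Insert $(r+1)!\,n^{-r}=\int_0^\infty n^2u^{r+1}e^{-nu}du$ and sum the geometric series
\[
\sum_{r\ge0}\frac{(ut)^r}{(1-b_n^2t)^{r+1}A_\theta^{r+2}}=\frac1{A_\theta R_\theta}
\]
to obtain \eqref{exact}.\qed

\subsection{Proof of Proposition \ref{p:laplace}}

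Put $\rho=\max\{|z_1|^2,|z_2|^2\}$. We first show that $1/(A_\theta R_\theta)$ has at most one pole in $|t|<1/\rho$.

\begin{lem}\label{l:zeros}
\begin{enumerate}[label=(\alph*)]
\item $A_\theta=(1-y_1t)(1-y_2t)$ with $|y_1|,|y_2|\le\rho$, and $D_\theta'<0$ on $J=(0,\min\{b_n^{-2},\rho^{-1}\})$.
\item For $u>0$ we have $R_\theta=(1-t/\tau)(1-h_1t)(1-h_2t)$ with $0<\tau<b_n^{-2}$ and $|h_1|,|h_2|\le\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $y_1y_2=q\le\rho^2$, which settles the case of complex conjugate $y_1,y_2$. If they are real, the larger modulus is $\frac12\big(|\sigma_\theta|+\sqrt{\sigma_\theta^2-4q}\big)\le\rho$, because $|\sigma_\theta|\le|z_1|^2+|z_2|^2$. Thus $A_\theta>0$ on $(-1/\rho,1/\rho)$, and $D_\theta>0$ on $J$. As $\Re\frac1{1-w}>\frac12$ for $|w|<1$, on $J$ we get
\[
\frac{tD_\theta'}{D_\theta}=1-\frac1{1-y_1t}-\frac1{1-y_2t}-\frac{b_n^2t}{1-b_n^2t}<0 .
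\]

(b) Since $R_\theta(0,u)=1$ and $R_\theta(b_n^{-2},u)<0$, the smallest positive zero $\tau$ of $R_\theta$ is below $b_n^{-2}$. The coefficient of $t^3$ gives $h_1h_2=b_n^2\tau q\le\rho^2$, which again settles the complex conjugate case. Suppose that $h_j$ is real and $|h_j|>\rho$. At $t=1/h_j$ we have $A_\theta>0$ and $D_\theta=u>0$, so $t\in J$. Then also $\tau\in J$. Hence $D_\theta-u$ has two zeros in $J$, counted with multiplicity, which contradicts (a).
\end{proof}

Apply Cauchy's formula to the coefficient in \eqref{exact}, using the circle $|t|=T(1+1/n)$ if $\tau<T$ and the circle $|t|=T(1-1/n)$ if $\tau\ge T$. In both cases $|1-t/\tau|\ge1/n$ and $|e^{nqt}t^{-n}|\le Ce^{nqT}T^{-n}$ on the circle. Since $\rho T\to sT_\infty<1$, the other four linear factors of $A_\theta R_\theta$ stay away from zero on and inside it. Therefore, uniformly in $\theta$ and $u>0$,
\begin{equation}\label{res}
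[t^n]\frac{e^{nqt}}{A_\theta(t)R_\theta(t,u)}=\mathbf 1_{\tau<T}\,\frac{e^{nq\tau}}{\tau^{n+2}A_\theta(\tau)|D_\theta'(\tau)|}+O\big(ne^{nqT}T^{-n}\big).
\end{equation}
Integrate \eqref{res} against the probability measure $n^2ue^{-nu}du$. In the first term substitute $u=D_\theta(\tau)$. By Lemma~\ref{l:zeros}, $\tau$ runs once over $(0,\min\{T,b_n^{-2}\})$. The Jacobian cancels $|D_\theta'(\tau)|$, and $u/A_\theta(\tau)=(1-b_n^2\tau)/\tau$. This gives \eqref{laplace}.\qed

\section{Saddle-point analysis}

\subsection{Saddle-points}

As $n\to\infty$, the function $\Phi_\theta$ tends to
\begin{equation}\label{GD}
G(t)=s^2t-\log t-D(t),\qquad D(t)=\frac{(1-b^2t)(1-st)^2}{t}.
\end{equation}
The exponential rate $s^2T-\log T$ of the remainder in \eqref{laplace} decreases up to $T=s^{-2}$, and equals $G_0$ at $T=t_0$. So we have to compare $G$ with $G_0$ on $(0,t_0]$. By \eqref{GD}, $G(t_0)=G_0$ if $t_0$ is $b^{-2}$ or $s^{-1}$, and $G(t_0)<G_0$ otherwise. We distinguish three situations.
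\begin{enumerate}[label=(\Roman*)]
\item The point $t_*$ is the only maximum point of $G$ on $(0,t_0)$, and $G''(t_*)<0$, $G(t_*)>G_0$.
\item We have $s<b$ and $b>1$, so that $t_0=b^{-2}$. Moreover $G<G_0$ on $(0,t_0)$ and $G'(t_0)>0$.
\item We have $s>\max\{1,b\}$, so that $t_0=s^{-2}$. Moreover $G<G_0$ on $(0,t_0]$.
\end{enumerate}
We have $P(0)=1$, and by Descartes' rule $P$ has at most two positive zeros, counted with multiplicity. Hence $t_*$ is the only possible local maximum of $G$ on $(0,\infty)$. It follows that:
\begin{itemize}
\item if $t_*<t_0$ is a simple zero and $G(t_*)>G_0$, then (I) holds;
\item if $P>0$ on $(0,t_0]$, then (II) holds for $s<b$, $b>1$, and (III) holds for $s>\max\{1,b\}$.
\end{itemize}
We shall also use two elementary facts. The first follows from $st(1-st)\le1/4$:
\begin{gather}
P(t)\ge1-(1+b^2/2)t,\label{Plow}\\
sP(t)=s-1+(1-w)(1-2b^2w^2),\qquad w=st.\label{Pw}
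\end{gather}

\subsection{Main saddle-points}

\begin{lem}\label{l:phase}
The function $s_c$ is well defined, and $s_c(b)=s_+(b)$ for $\frac{5+\sqrt5}5\le b^2\le2$. Conditions \textup{(I)}, \textup{(II)}, \textup{(III)} hold in $\Omega_1$, $\Omega_2$, $\Omega_3$ respectively.
\end{lem}

\begin{proof}
\emph{Case 1: $b^2\ge2$.} By \eqref{Plow}, $P\ge0$ on $(0,b^{-2}]$. Equality requires $b^2=2$, $t=1/2$ and $s=1$, and $(\sqrt2,1)\in\Gamma$. Outside $\Gamma$ we thus have (II) for $s<b$ and (III) for $s>b$.

\emph{Case 2: $b^2\le1/2$, $s>1$.} By \eqref{Pw}, $P>0$ on $(0,s^{-1}]$, so (III) holds.

\emph{Case 3: $b^2<2$, $s<1$.} Here $P(1/s)=1-1/s<0$ (for $s=0$ simply $P=1-t$). So $t_*<1/s$ is a simple zero, and $P<0$ on $(t_*,1/s)$. Also $t_0=\min\{b^{-2},s^{-1}\}$ and $G(t_0)=G_0$. Hence (I) holds if $t_*<b^{-2}$, and $P>0$ on $(0,t_0]$ if $t_*>b^{-2}$.

If $b<1$, then $s_-<0$, and $P(1)\le0$ gives $t_*\le1<b^{-2}$. If $b\ge1$, then $t_*-b^{-2}$ has the sign of
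\begin{equation}\label{Pb}
P(b^{-2})=2b^{-4}(s-s_-)(s-s_+),
\end{equation}
and $s<1\le s_+$. Thus (I) holds for $s>s_-$, and (II) holds for $s<s_-$.

\emph{Case 4: $1/2<b^2<2$, $s\ge1$.} Fix $b$ and let $s$ vary. The point $t_0=\min\{b^{-2},s^{-2}\}$ does not increase with $s$. By \eqref{Plow}, $P(t)\le0$ is possible only for $t>1/2$, and for such $t$
\begin{equation}\label{mono}
\partial_sP=2b^2t^2(2st-1)>0 .
\end{equation}
At $s=1$ we have $P=(1-t)(1-2b^2t^2)$. So $t_*=(\sqrt2\,b)^{-1}<t_0$, $P<0$ on $(t_*,t_0)$, and $G(t_*)>G_0$. For $s\ge\sqrt2$ we have $t_0\le1/2<t_*$. By \eqref{mono}, there is therefore $s_1>1$ such that $\min_{[0,t_0]}P$ is negative for $s<s_1$, zero at $s_1$, and positive for $s>s_1$. In particular, $t_*\le t_0$ exactly for $s\le s_1$. For $s<s_1$ the zero $t_*$ is simple and $t_*<t_0$, so $t_*$ is smooth in $s$. By \eqref{mono} it increases with $s$, and hence it is continuous at $s_1$ too.

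Put $\Delta(s)=G(t_*)-G_0$ on $[1,s_1]$. We know that $\Delta(1)>0$. Also $\Delta(s_1)\le0$, because $G$ increases on $(0,t_0]$ when $s=s_1$. We claim that $\Delta'<0$ on $[1,s_1)$. Let $w=st_*\in(1/2,1)$. Since $G'(t_*)=0$ and $\partial_sG_0=2st_0$,
\[
\tfrac12\Delta'=1-b^2t_*(1-w)-st_0 .
\]
If $s\le b$, this equals $(1-b^2t_*)(1-w-s/b^2)$, which is negative since $w$ and $s/b^2$ both exceed $1/2$. If $s\ge b$, then by \eqref{Pw} it equals
\[
s^{-1}(1-w)\big(b^2w(2w-1)-1\big).
\]
For $w\le3/4$ we have $b^2w(2w-1)\le3b^2/8<1$. For $w\ge3/4$ we have
\[
b^2w(2w-1)\le2b^2w(3w-2)=1+P'(t_*)<1 .
\]
This proves the claim. So $\Delta$ has a unique zero $s_c>1$, and (I) holds for $1\le s<s_c$.

Let $s>s_c$. Then $G<G_0$ on $(0,t_0)$: for $s\le s_1$ because $\Delta(s)<0$, and for $s>s_1$ because $G$ increases. For $s>b$ this gives (III). For $s<b$ it gives (II), provided $P(t_0)>0$. Suppose that $P(t_0)\le0$, and decrease $s$ slightly, keeping $s>s_c$. Then $t_0=b^{-2}$ is unchanged and $P(t_0)<0$ by \eqref{mono}. So $G$ exceeds $G(t_0)=G_0$ just to the left of $t_0$, a contradiction.

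Finally, let $\frac{5+\sqrt5}5\le b^2<2$ and $s=s_+\in(1,b]$. Then $t_0=b^{-2}$, and $P(t_0)=0$ by \eqref{Pb}. The number $\lambda=s_+/b^2$ satisfies $b^{-2}=1-2\lambda+2\lambda^2$ and $1/2<\lambda\le(1+\sqrt5)/4$. Hence $P'(t_0)=b^2(4\lambda^2-2\lambda-1)\le0$. Thus $t_*=t_0$ and $G(t_*)=G_0$, that is, $s_c=s_+$.
\end{proof}

\begin{rem}\label{r:dict}
The parameter $\alpha$ of \cite{AS} is $1-st_*$. The values $F_I$, $F_{II}$, $F_{III}$ compared there are $G(t_*)-1$, $G_0-1$ with $t_0=b^{-2}$, and $G_0-1$ with $t_0=s^{-2}$. The first of their saddle-points exists when $t_*\le\min\{b^{-2},s^{-1}\}$. This is the same as $t_*\le t_0$, because on that range $D'\le0$, so that $G'(t_*)=0$ forces $t_*\le s^{-2}$. Thus $\gamma_1$ of \cite{AS} is the curve $s=s_-(b)$. Their $\gamma_2$ and $\gamma_3$ are the parts of the curve $s=s_c(b)$, $b^2\ge1/2$, below and above the line $s=b$.
\end{rem}

\subsection{Integral estimates}

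We now compute $\lim\rat$ under each of the conditions (I)--(III), using only that $b_n\to b$. Put
\[
\eps_j=\sqrt n\,(|z_j|^2-s)\longrightarrow2\Re(\bar z_0\zeta_j).
\]
Let $G_n$ be $G$ with $b_n$ in place of $b$, and let $L_n(t)=1-b_n^2t(1-st)$. Then \eqref{Phi} becomes the exact identity
\begin{equation}\label{expand}
n\Phi_\theta(t)=nG_n(t)+\sqrt n\,(\eps_1+\eps_2)L_n(t)+b_n^2t^2\eps_1\eps_2-\theta(1-b_n^2t)|\zeta_1-\zeta_2|^2 .
\end{equation}
The difference $G_n-G$ is a quadratic polynomial whose coefficients tend to $0$. The factor $t^{-3}$ in $I_n$ is harmless, since $t^{-3}e^{G_n(t)}$ is bounded on bounded intervals.

Below, $C_n>0$ and $a_n$ denote numbers independent of $\zeta_1,\zeta_2$. A factor $C_ne^{a_n(\eps_1+\eps_2)}$ in $\CF_2$ cancels exactly in $\rat$. For a constant $\kappa$, the factors $e^{\kappa(\eps_1+\eps_2)^2}$ and $e^{2\kappa\eps_1\eps_2}$ each contribute $e^{-\kappa(\eps_1-\eps_2)^2}$ to $\rat$.

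\medskip\noindent\emph{Condition \textup{(I)}.}
Fix $T\in(t_*,t_0)$ so close to $t_0$ that $s^2T-\log T<G(t_*)$. For large $n$, the function $G_n$ attains its maximum over $(0,T]$ at a point $t_n\to t_*$, and
\[
G_n(t)\le G_n(t_n)-c(t-t_n)^2,\qquad 0<t\le T .
\]
Substitute $t=t_n+y/\sqrt n$ in $I_n$ and take out the factor $n^{-1/2}\exp\{nG_n(t_n)+\sqrt n(\eps_1+\eps_2)L_n(t_n)\}$. What is left of the integrand is at most $Ce^{-cy^2+C|y|}$. Since $L_n'(t_n)\to-b^2(1-2st_*)$, for fixed $y$ it differs by $o(1)$ from
\[
\beta t_*^{-3}\exp\Big\{-\tfrac12|G''(t_*)|y^2-b^2(1-2st_*)(\eps_1+\eps_2)y+b^2t_*^2\eps_1\eps_2-\theta\beta|\zeta_1-\zeta_2|^2\Big\}.
\]
We integrate by dominated convergence. In particular $I_n=e^{n(G(t_*)+o(1))}$, so the remainder in \eqref{laplace} is negligible by the choice of $T$. We obtain
\[
\CF_2=C_ne^{a_n(\eps_1+\eps_2)}\exp\Big\{\frac{b^4(1-2st_*)^2}{2|G''(t_*)|}(\eps_1+\eps_2)^2+b^2t_*^2\eps_1\eps_2\Big\}
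\int_0^1e^{-\theta\beta|\zeta_1-\zeta_2|^2}d\theta\;(1+o(1)).
\]
Hence, with $\gamma$ as in \eqref{bg},
\[
\rat=e^{-\gamma(\eps_1-\eps_2)^2/4}\;\frac{1-e^{-\beta|\zeta_1-\zeta_2|^2}}{\beta|\zeta_1-\zeta_2|^2}\,(1+o(1)).
\]
The numerator of the fraction is the determinant in \eqref{lim1}, so \eqref{lim1} follows. For fixed $p$ we have $t_*=p(1-\beta)/2$, and \eqref{beq} is the equation $P(t_*)=0$.

\medskip\noindent\emph{Condition \textup{(II)}.}
Fix $T$ with $t_0<T<\min\{s^{-1},s^{-2}\}$, so that $s^2T-\log T<G_0$. For large $n$, the integral $I_n$ ends at $t_n=b_n^{-2}$, and $G_n(t)\le G_n(t_n)-c(t_n-t)$ on $(0,t_n]$. Substitute $t=t_n-y/n$. Then $1-b_n^2t=b_n^2y/n$ and $\sqrt n\,(L_n(t)-L_n(t_n))=O(y/\sqrt n)$. Dominated convergence gives
\[
n^2I_n=e^{nG_n(t_n)+\sqrt n(\eps_1+\eps_2)L_n(t_n)}\;e^{\eps_1\eps_2/b^2}\;b^8\int_0^\infty ye^{-G'(t_0)y}dy\;(1+o(1)).
\]
This is $e^{n(G_0+o(1))}$, so the remainder in \eqref{laplace} is again negligible. Since $b^2=2/p$,
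\[
\rat=e^{-(\eps_1-\eps_2)^2/(2b^2)}(1+o(1))\longrightarrow e^{-p(\Re(\bar z_0(\zeta_1-\zeta_2)))^2}.
\]

\medskip\noindent\emph{Condition \textup{(III)}.}
Here the residue is negligible, and we return to \eqref{exact}. Fix $T_1,T_2$ with $t_0<T_1<T_2<\min\{s^{-1},b^{-2}\}$, and put $u_0=D(T_2)/2>0$.

For $u>u_0$ use \eqref{res} with $T=1/q\to t_0$. This part of \eqref{exact} is
\[
\frac{n!}{n^n}\,O\big(n^2I_n+n^2e^{-nu_0}(eq)^n\big)=q^n\,O(e^{-cn}),
\]
because $(eq)^n=e^{n(G_0+o(1))}$, $\max_{(0,t_0]}G<G_0$, and $n!\,e^n/n^n=O(\sqrt n)$.

For $u\le u_0$ and large $n$ we have $u<D_\theta(T_2)$, and so $\tau>T_2$. By Lemma~\ref{l:zeros}, the function $M=1/(A_\theta R_\theta)$ is then analytic and uniformly bounded in $|t|\le T_1$. Its Taylor coefficients satisfy $M_k=O(T_1^{-k})$. Hence, uniformly in $\theta$ and $u\le u_0$,
\[
\frac{n!}{(nq)^n}\,[t^n]\,e^{nqt}M(t)=\sum_{k=0}^n\frac{n!}{(n-k)!\,n^k}\,M_kq^{-k}=M(1/q)+o(1).
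\]
The probability measure $n^2ue^{-nu}du$ concentrates at $u=0$, and therefore
\[
\CF_2(z_1,z_2)=\frac{|z_1z_2|^{2n}}{(1-b^2/s^2)(1-1/s)^4}\,(1+o(1)).
\]
Thus $\rat\to1$. Together with Lemma~\ref{l:phase}, this proves Theorem~\ref{t:main}.\qed

\begin{proof}[Proof of Theorem \ref{t:inf}]
Now $b=0$, $P=1-t$ and $t_*=1$. If $s<1$, then $t_0=1/s$ and $G(1)=2s-1>s+\log s=G_0$; for $s=0$ read $t_0=\infty$ and $G_0=-\infty$. So (I) holds, with $\beta=1$ and $\gamma=0$. If $s>1$, then $P>0$ on $(0,t_0]$, and (III) holds.
\end{proof}

\begin{rem}
In terms of $\alpha=1-st_*$ we have $1/t_*=1+2\alpha(1-\alpha)b^2$ and $t_*^2|G''(t_*)|=1-2(1-4\alpha+3\alpha^2)b^2$. So \eqref{bg} reads
\[
\gamma=\frac{2b^2\big(1-(1-4\alpha+2\alpha^2)b^2\big)}{\big(1-2(1-4\alpha+3\alpha^2)b^2\big)\big(1+2\alpha(1-\alpha)b^2\big)^2}.
\]
The closed formula for $\gamma$ in the arXiv version of \cite{AS} lacks the factor $2$ in the first bracket of the denominator and the square on the second. This appears to be a misprint in the final simplification. For instance, the matrix $B$ inverted there has a determinant proportional to $1-2(1-4\alpha+3\alpha^2)b^2$.
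\end{rem}

\begin{thebibliography}{99}

\bibitem{Af16} I.~Afanasiev, On the correlation functions of the characteristic polynomials of the sparse Hermitian random matrices, \emph{J. Stat. Phys.} \textbf{163} (2016), 324--356.

\bibitem{Af19} I.~Afanasiev, On the correlation functions of the characteristic polynomials of non-Hermitian random matrices with independent entries, \emph{J. Stat. Phys.} \textbf{176} (2019), 1561--1582.

\bibitem{AS} I.~Afanasiev, T.~Shcherbina, Characteristic polynomials of sparse non-Hermitian random matrices, \emph{J. Stat. Phys.} \textbf{192} (2025), article 12. We refer to the version arXiv:2312.10220 of December 2023.

\bibitem{AV} G.~Akemann, G.~Vernizzi, Characteristic polynomials of complex random matrix models, \emph{Nuclear Phys. B} \textbf{660} (2003), 532--556.

\bibitem{BLP} D.~Beck, Z.~Lv, A.~Potechin, Analysing the moments of the determinant of a random matrix via analytic combinatorics of permutation tables, arXiv:2507.03651.

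\bibitem{FS} P.~Flajolet, R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{GK} F.~G\"otze, H.~K\"osters, On the second-order correlation function of the characteristic polynomial of a Hermitian Wigner matrix, \emph{Comm. Math. Phys.} \textbf{285} (2009), 1183--1205.

\bibitem{NRR} H.~Nyquist, S.~O.~Rice, J.~Riordan, The distribution of random determinants, \emph{Quart. Appl. Math.} \textbf{12} (1954), 97--104.

\bibitem{RT} M.~Rudelson, K.~Tikhomirov, The sparse circular law under minimal assumptions, \emph{Geom. Funct. Anal.} \textbf{29} (2019), 561--637.

\bibitem{SSS} A.~Sah, J.~Sahasrabudhe, M.~Sawhney, The limiting spectral law for sparse iid matrices, arXiv:2310.17635.

\bibitem{SS1} M.~Shcherbina, T.~Shcherbina, Characteristic polynomials of non-Hermitian random band matrices, arXiv:2510.04255.

\bibitem{SS2} M.~Shcherbina, T.~Shcherbina, Characteristic polynomials of non-Hermitian random band matrices near the threshold, arXiv:2604.15355.

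\end{thebibliography}

\end{document}
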